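\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ctop}{\mathcal{C}^{\mathrm{top}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HSW}{\mathit{HSW}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}

\title{Rank expansion, amphichiral knots, and winding numbers}
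\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A satellite operator $P$ is rank-expanding along a knot $K$ if the knots $P(nK)$ generate a subgroup of infinite rank in the concordance group. Dai, Hedden, Mallick, and Stoffregen conjectured that a non-constant operator of winding number zero is rank-expanding along every knot of infinite order. We disprove this, both smoothly and topologically: there is such an operator which takes a value of infinite order and yet carries an infinite-rank subgroup into the torsion. In the other direction, we prove that every operator whose winding number has absolute value at least two is rank-expanding on the smooth concordance group, along all but finitely many torus knots. Both proofs use a central extension in which the longitude of a companion knot is forced to survive. The second also uses equivariant Seiberg--Witten theory.
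\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Write $\cC$ and $\Ctop$ for the smooth and topological knot concordance groups. A pattern $P \subset S^1 \times D^2$ acts on each of them by $K \mapsto P(K)$. Apart from a few obvious exceptions, these maps are expected to be far from additive. Hedden and Pinz\'on-Caicedo conjectured that the image of a non-constant operator always generates a subgroup of infinite rank. In winding number zero, they conjectured that the multiples of one suitable knot already suffice \cite[Conjectures 2 and 4]{HPC}. Dai, Hedden, Mallick, and Stoffregen gave this behavior a name.

\begin{definition}\cite[Definition 1.3]{DHMS}
Let $K$ be a knot of infinite order. An operator $P$ is \emph{rank-expanding along $K$} if $\{P(nK)\}_{n \in \Z}$ generates a subgroup of infinite rank. It is \emph{rank-expanding} if this holds for some $K$.
\end{definition}

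They established rank expansion for proper rational unknotting number one patterns with non-zero linking number, a class containing the Whitehead doubles. Their argument works along many different knots, which led them to the following.

\begin{conjecture}\cite[Conjecture 1.5]{DHMS}\label{conj}
If $P$ has winding number zero and is non-constant, then $P$ is rank-expanding along every knot of infinite order.
\end{conjecture}

We show that Conjecture~\ref{conj} is false. We also show that when the winding number has absolute value at least two, rank expansion holds with no further hypothesis on the pattern.

\subsection{Main theorems}

A knot is \emph{positive amphichiral} if some orientation-reversing diffeomorphism of $S^3$ preserves it as an oriented knot. This property is preserved by connected sums and concordance inverses. Livingston \cite{Liv01} showed that the resulting subgroup of $\cC$, or of $\Ctop$, has infinite rank.

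\begin{theorem}\label{thm:A}
Fix one of the groups $\cC$ and $\Ctop$. There is a pattern $P$ of winding number zero such that:
\begin{enumerate}
\item $P(T)$ has infinite order for some connected sum $T$ of trefoils; and
\item $P(A)$ has finite order for every positive amphichiral knot $A$.
\end{enumerate}
In particular, Conjecture~\ref{conj} is false in both categories.
\end{theorem}

Indeed, $P$ is non-constant because the unknot is positive amphichiral. If $A$ is one of Livingston's knots of infinite order, then $\{P(nA)\}_{n \in \Z}$ has rank zero. The pattern is obtained by fixing one input of a satellite operation with two companions. The proof is a dichotomy, and it does not say which input is to be fixed.

Our second theorem applies to all patterns with a given winding number.

\begin{theorem}\label{thm:B}
Let $P$ be any pattern with winding number $w$, where $|w| \geq 2$. Then $P \colon \cC \to \cC$ is rank-expanding along all but finitely many torus knots.
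\end{theorem}

Hedden conjectured that the only homomorphisms induced by patterns are zero, the identity, and reversal; see \cite{Miller}. Theorem~\ref{thm:B} gives a strong form of this for $|w| \geq 2$. A homomorphism makes $\{P(nK)\}_{n \in \Z}$ cyclic, whereas for a suitable $K$ this sequence satisfies no nontrivial linear recurrence with constant integer coefficients.

Theorem~\ref{thm:B} is assembled from two further results. Let $\Delta_L(t,s)$ be the Alexander polynomial of the link formed by $P$ and a meridian of the solid torus, with $t$ the variable belonging to $P$. A simple root $t_* \in S^1$ of $\Delta_L(t,1)$ extends uniquely to an arc of zeros
\[
(t,s) = \big(t_* e^{i\kappa(\theta)},\, e^{i\theta}\big), \qquad \kappa(0) = 0.
\]
We call $t_*$ \emph{straight} if $\kappa$ is linear and \emph{curved} otherwise. We write $O$ for the unknot.

\begin{theorem}\label{thm:C}
Suppose that $w \neq 0$ and that $\Delta_L(t,1)$ has a curved root. Let $K = T_{a,b}$ be a nontrivial positive torus knot such that $e^{2\pi i/(abw)}$ is not a root of $\Delta_{P(O)}$. Then the knots $P(nK)$, $n \geq 1$, are linearly independent in $\Ctop$.
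\end{theorem}

For a prime $q$, let $d_q(J)$ be the correction term of the $q$-fold cyclic branched cover of $J$, taken in the distinguished spin$^c$-structure and with coefficients in $\F_q$.

\begin{theorem}\label{thm:D}
For each prime $q$ and each finite-rank subgroup $\mathcal{G} \subset \cC$, there is a constant $C$ such that $|d_q(J)| \leq C g_4(J)$ for all $J \in \mathcal{G}$.
\end{theorem}

We do not settle the two conjectures of Hedden and Pinz\'on-Caicedo. The second of them asks only for one direction of rank expansion, so Theorem~\ref{thm:A} does not contradict it.

\subsection{Overview}

The longitude of a knot lies in the second derived subgroup of its group, so metabelian representations do not see it. Our starting point is that the commutator subgroup of a slice disk group maps, equivariantly for the meridian, to a Heisenberg group built from the Alexander module of the disk. When the slice knot is a sum of satellites of non-zero winding number, duality can force the longitudes of the companions to be nontrivial in the center.

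For Theorem~\ref{thm:A}, we construct knots $F(K_1,K_2)$ which have order at most two whenever $K_1$ and $K_2$ are both positive amphichiral. The construction includes a figure-eight companion, and the survival of its longitude shows that $F(T,T)$ has infinite order. Changing the inputs one at a time then produces the counterexample.

For Theorem~\ref{thm:C}, we show that the center records the integer $n$: there is a linear functional taking the value $n$ on the longitude of each companion $nK$. Twisted signature jumps of $P(nK)$ then sample the zero set of $\Delta_L$ at $s = \zeta^n$. If that zero set is curved, the samples cannot cancel.

When $|w| \geq 2$, any prime $q$ dividing $w$ supplies a simple root $e^{2\pi i/q}$ of $\Delta_L(t,1)$. If this root is curved, Theorem~\ref{thm:C} applies. If it is straight, the lifts of the meridian of the solid torus to the $q$-fold cover have a non-zero semidefinite linking matrix. This makes $d_q$ unbounded on a family of bounded genus, and Theorem~\ref{thm:D} applies.

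\subsection{Comparison with other techniques}

The proof in \cite{DHMS} uses the involutive surgery formula, and so needs the branched double cover to be surgery on a knot. Livingston \cite{Liv22} then found rank-expanding operators on $\Ctop$ using Casson--Gordon invariants. Criteria for an operator to have infinite rank appear in \cite{HPC, DISST, So, ChaKim}. Hedden's conjecture has been verified under hypotheses on linking numbers in branched covers \cite{LMP}, for even winding numbers not divisible by eight \cite{JKM}, and for L-space patterns \cite{CZZ}. In the curved case, our argument allows all of these linking numbers to vanish; see Example~\ref{ex:braid}.

Several of our ingredients come from earlier work. The use of Blanchfield duality to keep an infection curve alive follows \cite{COT, CHL}. Signatures twisted by $p$-groups go back to Casson and Gordon \cite{CG}; see also \cite{Friedl}. Lemma~\ref{lem:slope} is a form of the slope formula of Degtyarev, Florens, and Lecuona \cite{DFL}. The cobordisms in Section~\ref{sec:5.3} are of the kind used in \cite{HPC, DHMS, LMP}, and the genus bound in Section~\ref{sec:5.4} is an observation of Cochran and Harvey \cite{CH}. Theorem~\ref{thm:D} is deduced from the equivariant theory of Baraglia and Hekmati \cite{BH1, BH2}.

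\subsection*{Organization}
Section~\ref{sec:2} fixes notation and states the results we quote. Theorem~\ref{thm:A} is proved in Section~\ref{sec:3}, Theorem~\ref{thm:C} in Section~\ref{sec:4}, and Theorems~\ref{thm:B} and \ref{thm:D} in Section~\ref{sec:5}. Section~\ref{sec:6} contains examples.

\section{Background}\label{sec:2}

\subsection{Patterns and infection}

For a knot $K$, let $E_K$ be its exterior, $M_K$ its zero surgery, and $\cA(K)$ its Alexander module over $\Q[t^{\pm1}]$. Its meridian and longitude are $\mu_K$ and $\lambda_K$. We identify the exterior of the concordance inverse $-K$ with $-E_K$; this preserves the meridian and inverts the longitude.

\emph{Infection} by $K$ along a framed curve $\eta$ replaces a neighborhood of $\eta$ by $E_K$, with $\mu_K = \lambda_\eta$ and $\lambda_K = \mu_\eta$. The degree-one map $E_K \to E_O$ gives a map from the infected manifold to the original one. This is a homology isomorphism in every regular cover to which $\eta$ lifts. Infections along the components of a zero-framed unlink in $S^3$ return $S^3$.

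Place the solid torus of a pattern $P$ in $S^3$ in the standard way, and let $\eta$ be its meridian. We write
\[
R = P(O), \qquad L = R \cup \eta, \qquad w = \lk(R,\eta),
\]
and let $X$ be the exterior of $L$. Then $E_{P(K)} = X \cup E_K$. Reversing the core of the solid torus negates $w$ and reverses the companion. Sums of torus knots are reversible, so we may assume $w > 0$ in Theorems~\ref{thm:B} and \ref{thm:C}.

Let $t$ denote the meridian of $R$. For $w \neq 0$, the pair $(E_R, X)$ gives an exact sequence
\begin{equation}\label{eq:X}
0 \to \Q[t^{\pm1}]/(t^w - 1) \to H_1(X; \Q[t^{\pm1}]) \to \cA(R) \to 0.
\end{equation}
We also have the satellite formula \cite{LM}
\begin{equation}\label{eq:sat}
\cA(P(K)) \cong \cA(R) \oplus \big(\Q[t^{\pm1}] \otimes_{\Q[t^{\pm w}]} \cA(K)\big),
\end{equation}
in which the second summand is carried by $E_K$.

\subsection{The Alexander polynomial of a pattern}\label{sec:2.2}

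Take a Wirtinger presentation of $\pi_1(X)$ of deficiency one, and delete from its Fox matrix the column of a meridian of $R$. The result is a square matrix $\mathsf{A}(t,s)$ with $\det \mathsf{A} \doteq (t-1)\Delta_L(t,s)$. The Torres conditions \cite{Torres} state that $\Delta_L(t^{-1}, s^{-1}) \doteq \Delta_L(t,s)$ and
\begin{equation}\label{eq:torres}
\Delta_L(t,1) \doteq \frac{t^w - 1}{t-1}\,\Delta_R(t), \qquad \Delta_L(1,s) \doteq \frac{s^w - 1}{s-1}.
\end{equation}
Let $t_* \in S^1$ be a simple root of $\Delta_L(t,1)$. For small real $\theta$, the polynomial $\Delta_L(t, e^{i\theta})$ has a unique root $\tau(\theta)$ near $t_*$, and $\tau$ is analytic. By symmetry $1/\overline{\tau(\theta)}$ is also a root, so $|\tau(\theta)| = 1$. Thus $\tau(\theta) = t_* e^{i\kappa(\theta)}$ for a real analytic function $\kappa$, as asserted in the introduction.

\subsection{Slice obstructions}\label{sec:2.3}

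Let $J$ be topologically slice. Let $W$ be the exterior of a slice disk, so that $\partial W = M_J$, and let $\widetilde{W}$ be its infinite cyclic cover. A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. We use the following facts.

\begin{enumerate}
\item[(S1)] Over any field, $H_*(\widetilde{W})$ is finite-dimensional and $t-1$ acts invertibly in positive degrees \cite{Milnor}. The kernel of $\cA(J) \to H_1(\widetilde{W};\Q)$ is its own annihilator under the Blanchfield form \cite[Theorem 4.4]{COT}.

\item[(S2)] Let $\phi \colon \pi_1(W) \to \Gamma$ be a nontrivial homomorphism to a PTFA group. Then $\Q\Gamma$ is an Ore domain, $H_2(W;\Q\Gamma)$ is a torsion module, and the von Neumann invariant $\rho(M_J, \phi)$ is zero \cite[Section 2 and Theorem 4.2]{COT}.

\item[(S3)] Suppose $J$ is obtained from $J_0$ by infecting along each component of an unlink by a knot $T$. Suppose that $\phi \colon \pi_1(M_J) \to \Gamma$, with $\Gamma$ PTFA, has abelian image on each copy of $E_T$. Then $\phi$ induces a homomorphism $\phi_0$ on $\pi_1(M_{J_0})$, and
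\[
\rho(M_J, \phi) = \rho(M_{J_0}, \phi_0) + k\,\rho_0(T).
\]
Here $k$ is the number of infection curves with nontrivial image, and $\rho_0(T)$ is the average of the Tristram--Levine signature \cite[Lemma 2.3]{CHL}. Moreover, $|\rho(M_{J_0}, \phi_0)|$ is at most $10^8$ times the crossing number of $J_0$ \cite[Theorem 1.9]{Cha}.

\item[(S4)] Let $Y$ be a compact oriented $3$-manifold with a finite-dimensional unitary representation $V$ of $\pi_1(Y)$ and a homomorphism $\pi_1(Y) \to \langle x \rangle \cong \Z$. Let $\cO_\omega$ be the local ring of $\C[x^{\pm1}]$ at $\omega \in S^1$. Suppose that $H_*(Y; V \otimes \cO_\omega)$ is torsion and $H_*(\partial Y; V \otimes \cO_\omega) = 0$. Then $H_1(Y; V \otimes \cO_\omega)$ carries a nonsingular linking form, whose Witt class is an integer called the \emph{signature jump} at $\omega$. The jump is additive under orthogonal sums, changes sign with the orientation, and is $\pm1$ on a module of length one. It vanishes if $Y$ bounds a $4$-manifold over which the coefficients extend with torsion homology. See \cite{Milnor, BCP}.
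\end{enumerate}

\subsection{Equivariant correction terms}\label{sec:2.4}

Fix a prime $q$ and use coefficients in $\F_q$. Let $Y = \Sigma_q(J)$ be the $q$-fold branched cover, with its distinguished spin$^c$-structure $\s_0$. Then $d_q(J) = d(Y,\s_0)$ is a homomorphism on $\cC$ \cite{MO, Jabuka}. The following facts are due to Baraglia and Hekmati \cite{BH1}, and are collected in \cite[Sections 2 and 3.1]{BH2}.

The Seiberg--Witten--Floer cohomology $\HSW^*(Y,\s_0)$ is isomorphic to $\HF_+^*(Y,\s_0)$ as a graded $\F_q[U]$-module, where $\deg U = 2$. The least degree of an element that is not $U$-torsion is $d_q(J)$. The equivariant group $\HSW^*_{\Z_q}(Y,\s_0)$ has a filtration $\cF_0 \supset \cF_1 \supset \cdots$, with $\cF_0$ the whole group, and there is a $U$-linear spectral sequence
\begin{equation}\label{eq:ss}
E_2^{a,b} = H^a\big(\Z_q; \HSW^b(Y,\s_0)\big), \qquad E_\infty^{a,b} = \cF_a^{a+b}/\cF_{a+1}^{a+b}.
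\end{equation}
Restriction to the $S^1$-fixed sphere of the Conley index gives a map $\iota$ from $\HSW^*_{\Z_q}(Y,\s_0)$ to a free rank-one module $\mathcal{M}$ over $H^*(\Z_q)[U^{\pm1}]$. By naturality of the spectral sequence, $\iota(\cF_a) \subset H^{\geq a}(\Z_q)\,\mathcal{M}$.

Let $\sigma^{(q)}(J)$ be the sum of the Tristram--Levine signatures at the nontrivial $q$th roots of unity, and put $e = 2(q-1)g_4(J)$. Then $|\sigma^{(q)}(J)| \leq e$. The genus bound for the invariants $\delta_j^{(q)}$ in \cite[Section 2.3]{BH2}, applied with $j = e$ if $q = 2$ and $j = e/2$ otherwise, says that there is a class $\xi \in \HSW^*_{\Z_q}(Y,\s_0)$ with
\begin{equation}\label{eq:BH}
\deg \xi = e - \tfrac14\sigma^{(q)}(J) \qquad \text{and} \qquad \iota(\xi) \notin H^{\geq e+1}(\Z_q)\,\mathcal{M}.
\end{equation}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:3}

\subsection{A central extension}\label{sec:3.1}

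Let $J$ and $W$ be as in Section~\ref{sec:2.3}. Write $\pi = \pi_1(W) = G \rtimes \langle \mu \rangle$, where $\mu$ is a meridian and $G = \pi_1(\widetilde{W})$. Fix an irreducible symmetric polynomial $f$, and let $B$ be the $f$-primary summand of $H_1(G;\Q)$.

Let $Z$ be the generalized $1$-eigenspace of $t$ on $\bigwedge^2_\Q B$, and let $\pr \colon \bigwedge^2_\Q B \to Z$ be the equivariant projection. Define a group $H = B \times Z$ by
\[
(a,u)(b,v) = \big(a + b,\ u + v + \tfrac12 \pr(a \wedge b)\big).
\]
The subgroup $Z$ is central in $H$, and the commutator of $(a,u)$ and $(b,v)$ is $\pr(a \wedge b)$. The element $t$ acts on $H$ by an automorphism, and $H \rtimes \langle t \rangle$ is PTFA.

\begin{lemma}\label{lem:lift}
There is a homomorphism $\phi \colon \pi \to H \rtimes \langle t \rangle$ with $\phi(\mu) = t$ whose restriction to $G$ lifts the natural map $G \to B$.
\end{lemma}

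\begin{proof}
The obstruction to lifting $G \to B$ to $H$ lies in $H^2(G;Z) = \Hom(H_2(G;\Q), Z)$. It is $t$-equivariant, because the map $G \to B$ and the cocycle defining $H$ are. The group $H_2(G;\Q)$ is a quotient of $H_2(\widetilde{W};\Q)$, so $t-1$ is surjective on it by (S1). Since $t-1$ is nilpotent on $Z$, the obstruction is zero.

The lifts form an affine space over $\Hom(H_1(G;\Q), Z)$, on which $t$ acts affinely by conjugation. The linear part does not have $1$ as an eigenvalue, since $t$ is unipotent on $Z$ and $t-1$ is invertible on $H_1(G;\Q)$. There is therefore a fixed point. This is an equivariant lift, and it extends over $\pi$.
\end{proof}

Let $Z^t \subset Z$ be the subspace fixed by $t$. It is central in $H \rtimes \langle t \rangle$.

\begin{lemma}\label{lem:abelian}
Let $X' \subset M_J$ be a connected submanifold containing $\mu$. Suppose that $H_1(X';\Q[t^{\pm1}])$ fits into an exact sequence \eqref{eq:X}, and that $f$ does not divide $(t^w-1)\Delta_R$. Then $\phi(\pi_1 X')$ lies in the abelian group $Z^t \times \langle t \rangle$.
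\end{lemma}

\begin{proof}
Let $G'$ be the kernel of $\pi_1(X') \to \langle t \rangle$. The module $H_1(G';\Q)$ is torsion and has no $f$-primary part, so $G'$ maps trivially to $B$. Hence $\phi$ induces an equivariant map $H_1(G';\Q) \to Z$. This factors through the $(t-1)$-primary part, which is one-dimensional by \eqref{eq:X}. Its image is therefore fixed by $t$.
\end{proof}

\subsection{Construction of the operators}\label{sec:3.2}

Write $S^3 = D_+ \cup_S D_-$ as a union of two balls, and let $h$ be the reflection in the sphere $S$. Let $r \subset D_+$ be a properly embedded arc tied in a trefoil, and put $R = r \cup h(r)$. This is the square knot. Let $\beta \subset S$ be a circle separating the two ends of $r$, oriented so that $\lk(R,\beta) = 1$.

Choose small disks $d_1$ and $d_2$ in $S - (r \cup \beta)$, one on each side of $\beta$. Choose a path $\gamma \subset S - r$ from $d_1$ to $d_2$ which crosses $\beta$ once. Let $y$ be an element of the commutator subgroup of the trefoil group $\pi_1(D_+ - r, d_1)$ which is non-zero in the rational Alexander module. Now choose disjoint arcs $e_1, e_2 \subset D_+ - r$, with both ends of $e_i$ in $d_i$, such that
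\[
e_1 \text{ represents } y \qquad \text{and} \qquad e_2 \text{ represents } \gamma^{-1} y \gamma.
\]

Crossing changes among $e_1$ and $e_2$ can be made in small balls missing $r$, and they do not affect these homotopy classes. We may thus assume that, after forgetting $r$, the tangle $e_1 \cup e_2$ is isotopic rel $S$ to two arcs pushed in from $d_1$ and $d_2$. Put $\eta_i = e_i \cup h(e_i)$. Doubling the isotopy shows that $\beta \cup \eta_1 \cup \eta_2$ is an unlink.

Let $X$ be the exterior of $R \cup \beta$. Let $y_+$ and $y_-$ be the classes of $y$ and $h(y)$ in $\pi_1(X, d_1)$. The pushoffs of $\gamma$ into $D_+$ and $D_-$ together form a meridian $m$ of $\beta$. Up to conjugacy in $\pi_1(X)$, we have
\begin{equation}\label{eq:words}
\eta_1 = y_+\, y_-^{-1} \qquad \text{and} \qquad \eta_2 = y_+\, m\, y_-^{-1} m^{-1}.
\end{equation}
In particular, both curves are null-homologous in $X$.

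\begin{definition}
Let $F(K_1,K_2)$ be the knot obtained from $R$ by infecting along $\beta$ by the figure-eight knot $4_1$, along $\eta_1$ by $K_1$, and along $\eta_2$ by $K_2$.
\end{definition}

The three infection curves form an unlink, and $\lk(R,\eta_i) = 0$. Fixing either input of $F$ therefore gives a satellite operator of winding number zero in the other.

\begin{lemma}\label{lem:amph}
If $A_1$ and $A_2$ are positive amphichiral, then $F(A_1,A_2)$ is isotopic to $-F(A_1,A_2)$.
\end{lemma}

\begin{proof}
The reflection $h$ reverses $R$, $\eta_1$, and $\eta_2$, and it fixes $\beta$ pointwise. On the torus around $\eta_i$, it inverts $\lambda_{\eta_i} = \mu_{A_i}$ and preserves $\mu_{\eta_i} = \lambda_{A_i}$. Since $A_i$ is positive amphichiral, this map extends over $E_{A_i}$. On the torus around $\beta$, it preserves $\lambda_\beta = \mu_{4_1}$ and inverts $\mu_\beta = \lambda_{4_1}$. Since $4_1$ is isotopic to $-4_1$, this map extends over $E_{4_1}$. We obtain an orientation-reversing diffeomorphism of $S^3$ which carries $F(A_1,A_2)$ to its reverse.
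\end{proof}

\subsection{A value of infinite order}\label{sec:3.3}

Let $c$ be the crossing number of $F(O,O)$. The right-handed trefoil has $\rho_0 = -4/3$, so we may fix a connected sum $T$ of right-handed trefoils with $|\rho_0(T)| > 10^8 c$.

\begin{theorem}\label{thm:infinite}
The knot $F(T,T)$ has infinite order in $\Ctop$.
\end{theorem}

\begin{proof}
Suppose that $J = nF(T,T)$ is topologically slice for some $n \geq 1$. Apply Lemma~\ref{lem:lift} with $f = t^2 - 3t + 1$, the Alexander polynomial of $4_1$. Let $\Gamma$ and $N$ be the image and kernel of $\phi$. In the first two steps we work in one summand $F(T,T)$, chosen arbitrarily.

\smallskip
\emph{Step 1: the meridian of $\beta$ survives.} By \eqref{eq:sat}, the $f$-primary part of the Alexander module of this summand is $\cA(4_1)$. This is a simple module on which the Blanchfield form is nonsingular. By (S1), it injects into $B$.

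The longitude of $4_1$ is the commutator of two generators of the fundamental group of its fiber. Their images $a, b \in B$ are a basis of a $t$-invariant plane on which $t$ has determinant one. Hence $a \wedge b$ is a non-zero element of $Z^t$. Since $m$ is conjugate to $\lambda_{4_1}^{\pm1}$, it follows that $z = \phi(m)$ is a central element of infinite order.

Let $X' \subset M_J$ be the result of infecting $X$ by $T$ along $\eta_1$ and $\eta_2$. By Lemma~\ref{lem:abelian}, the restriction of $\phi$ to $\pi_1(X')$ factors through $H_1(X') \cong \Z^2$. It identifies this group with the subgroup $\langle t, z \rangle \subset \Gamma$. In particular, $\eta_1$ and $\eta_2$ lie in $N$. Here we continue to write $\eta_i$ for the meridian of the corresponding copy of $E_T$.

\smallskip
\emph{Step 2: at least one $\eta_i$ is non-zero in $H_1(N;\Q) = H_1(W;\Q\Gamma)$.} Suppose both vanish. The map $X' \to X$ is a homology isomorphism on $\Z^2$-covers. By \eqref{eq:words}, suitable lifts of $\eta_1$ and $\eta_2$ represent $y_+ - y_-$ and $y_+ - z y_-$. Therefore
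\begin{equation}\label{eq:dies}
(1-z)\,y_- = 0 \quad \text{in } H_1(W;\Q\Gamma).
\end{equation}

Represent $y_-$ by a lift of an embedded curve in the interior of $D_- - R$ which misses the neighborhoods of the $\eta_i$, and let $y'$ be a pushoff. Put $\Delta = t^2 - t + 1$. In the infinite cyclic cover of $D_- - R$ there is a $2$-chain $C$ with $\partial C = \Delta y_-$. Let $g(t) = \langle C, y' \rangle$ be the equivariant intersection number. Then $g/\Delta$ is the Blanchfield self-pairing of a non-zero element of the Alexander module of a trefoil. That module is simple, so $\Delta$ does not divide $g$.

We may take $C$ to meet the lifted neighborhoods of the $\eta_i$ in meridian disks. Replacing these by Seifert surfaces for $T$ gives a chain in the $\Z^2$-cover of $X'$, which we also call $C$. It has the same boundary and the same intersections with the translates of $y'$. The preimage of $X'$ in the $\Gamma$-cover of $M_J$ is a disjoint union of copies of the $\Z^2$-cover. Thus $\langle C, y' \rangle = g(t)$ holds in $\Q\Gamma$ as well.

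By \eqref{eq:dies}, there are $2$-chains $u$ and $u'$ in the $\Gamma$-cover of $W$ with $\partial u = (1-z)y_-$ and $\partial u' = (1-z)y'$. The chain $\Delta u - (1-z)C$ is a cycle. Its class is torsion by (S2), so it pairs trivially with the relative cycle $u'$. This gives
\[
\Delta \cdot \langle u, u' \rangle = \pm (1-z)(1-z^{-1})\,g(t) \quad \text{in } \Q\Gamma.
\]
Discarding the group elements outside $\langle t,z \rangle$ defines a left $\Q[t^{\pm1},z^{\pm1}]$-linear map $\Q\Gamma \to \Q[t^{\pm1},z^{\pm1}]$. Applying it shows that $\Delta$ divides $(1-z)(1-z^{-1})g(t)$ in $\Q[t^{\pm1},z^{\pm1}]$. Then $\Delta$ divides $g$, a contradiction.

\smallskip
\emph{Step 3: signatures.} Let $\Gamma_1$ be the quotient of $\pi$ by the kernel of $N \to H_1(N;\Q)$. It is an extension of $\Gamma$ by a torsion-free abelian group, and so is PTFA. The group of each copy of $E_T$ is normally generated by its meridian. It therefore maps into $N$ and has abelian image in $\Gamma_1$.

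Let $k$ be the number of curves $\eta_i$, over all $n$ summands, which are nontrivial in $\Gamma_1$. Step 2 gives $k \geq n$. By (S2) and (S3), with $J_0 = nF(O,O)$,
\[
0 = \rho(M_{J_0}, \phi_0) + k\,\rho_0(T).
\]
The first term has absolute value at most $10^8 nc$. The second has absolute value greater than $10^8 nc$. This is a contradiction.
\end{proof}

\subsection{Completion of proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
All orders are taken in the chosen group, $\cC$ or $\Ctop$.

Suppose first that $F(T,A_0)$ has infinite order for some positive amphichiral knot $A_0$. Put $P(K) = F(K,A_0)$. Then (1) holds by assumption, and (2) holds by Lemma~\ref{lem:amph}.

Otherwise, $F(T,A)$ has finite order for every positive amphichiral knot $A$. Put $P(K) = F(T,K)$. Then (2) holds by assumption, and (1) holds by Theorem~\ref{thm:infinite}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:4}

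Let $P$ and $K = T_{a,b}$ be as in Theorem~\ref{thm:C}, with $w > 0$. We return to the notation $R$, $L$, and $X$ of Section~\ref{sec:2}. Suppose for a contradiction that
\[
J = \mathop{\#}_{n \in I} c_n P(nK)
\]
is topologically slice, where $I$ is a finite non-empty set of positive integers and every $c_n$ is non-zero. List the individual summands of $J$ as $\epsilon_i P(n_i K)$, with $\epsilon_i = \pm1$. Let $X_i$ be the copy of $X$ in the $i$th summand.

Let $f$ be the minimal polynomial of $\alpha = e^{2\pi i/(abw)}$, and take $B$, $Z$, $H$, and $\phi$ from Section~\ref{sec:3.1}. By hypothesis, $f$ does not divide $(t^w-1)\Delta_R$. Lemma~\ref{lem:abelian} shows that $\phi$ is abelian on each $X_i$. It sends $\mu_R$ to $t$, and it sends $\mu_\eta = \lambda_{n_iK}$ to an element $z_i \in Z^t$.

\subsection{The longitudes of the companions}

\begin{lemma}\label{lem:trace}
There is a linear map $\psi \colon Z \to \Q$ with $\psi(z_i) = n_i$ for all $i$.
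\end{lemma}

\begin{proof}
Put $\cA' = \Q[t^{\pm1}] \otimes_{\Q[t^{\pm w}]} \cA(K) = \bigoplus_{l=0}^{w-1} t^l \cA(K)$. Its order is $\Delta_K(t^w)$, which has $\alpha$ as a simple root. Let $v \in \cA' \otimes \C$ span the $\alpha$-eigenline.

The knot $K$ is fibered, so $\lambda_K$ is a product of commutators $[a_j,b_j]$ in which the $a_j$ and $b_j$ form a basis of $\cA(K)$. The bivector $\Omega = \sum a_j \wedge b_j$ is nondegenerate on $\cA(K)$ and is fixed by $t^w$. Its projection to the generalized $1$-eigenspace of $\bigwedge^2 \cA'$ is $\frac1w \sum_{l} t^l \Omega$. This is nondegenerate on $\cA'$ and fixed by $t$. Its coefficient on $v \wedge \bar{v}$ is therefore a non-zero number $c$.

The companions $n_iK$ contain $\ell = \sum n_i$ copies of $K$ in total. Let $v_1, \ldots, v_\ell \in B \otimes \C$ be the images of the corresponding copies of $v$. By \eqref{eq:sat}, the $f$-primary part of $\cA(J)$ is $(\Q[t^{\pm1}]/f)^\ell$. By (S1), the $v_k$ span a space $E$ of dimension $\ell/2$.

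Let $B_\alpha$ and $B_{\bar\alpha}$ be the generalized eigenspaces in $B \otimes \C$. Let $\Pi$ be $c^{-1}$ times the projection of $Z \otimes \C$ onto its summand $B_\alpha \otimes B_{\bar\alpha}$. The longitude of a connected sum is the product of the longitudes of the summands. The commutator formula in $H$ thus gives
\begin{equation}\label{eq:zi}
\Pi(z_i) = \sum_k v_k \otimes \bar{v}_k,
\end{equation}
where $k$ runs over the $n_i$ copies of $K$ in the $i$th summand.

The longitude of $P(n_iK)$ is homologous in $X_i$ to $w\mu_\eta$, and $\lambda_J$ is trivial in $\pi_1(M_J)$. Hence $\sum \epsilon_i z_i = 0$. Call $k$ positive or negative according to the sign of its summand. Then
\[
\sum_{k \text{ positive}} v_k \otimes \bar{v}_k = \sum_{k \text{ negative}} v_k \otimes \bar{v}_k.
\]
The image of a Hermitian tensor $\sum v_k \otimes \bar{v}_k$ is the span of the $v_k$. So the positive vectors span $E$, and so do the negative vectors. There are $\ell$ vectors in all, so each family is a basis.

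Give $E$ the Hermitian inner product in which the positive basis is orthonormal. The displayed identity then says that the matrix of the negative basis is unitary. Thus every $v_k$ is a unit vector, and \eqref{eq:zi} has trace $n_i$. It follows that each rational linear relation among the $z_i$ also holds among the $n_i$. This proves the lemma.
\end{proof}

\subsection{Signature jumps}

Let $\sigma$ be a root of unity with $\Delta_L(x,\sigma) \neq 0$ in $\C[x^{\pm1}]$. Give $X$ the rank-one coefficient system $\mu_R \mapsto x$, $\mu_\eta \mapsto \sigma$. If $\omega \in S^1$ is not a root of unity, both boundary tori are acyclic over $\cO_\omega$, because $w \neq 0$. Let $j(\omega,\sigma)$ be the signature jump of $X$ at $\omega$. The first homology of $X$ over $\cO_\omega$ has order $\Delta_L(x,\sigma)$. Hence
\begin{equation}\label{eq:j}
j(\omega,\sigma) =
\begin{cases}
0 & \text{if } \Delta_L(\omega,\sigma) \neq 0, \\
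\pm1 & \text{if } \omega \text{ is a simple root of } \Delta_L(x,\sigma).
\end{cases}
\end{equation}
Write $\mu_{p^\infty}$ for the group of roots of unity of $p$-power order.

\begin{lemma}\label{lem:jumps}
The following holds for all sufficiently large primes $p$. If $\zeta^p = 1$ and $\omega \in S^1$ is not a root of unity, then
\[
\sum_{\nu \in \mu_{p^\infty}} \ \sum_{n \in I} c_n\, j(\omega\nu, \zeta^n) = 0.
\]
\end{lemma}

\begin{proof}
Choose bases of $B$ and $Z$. For large $p$, the maps $t^{\pm1}$, $\frac12\pr$, and $\psi$ have $p$-integral matrices, and $\phi$ takes a finite generating set of $\pi$ to elements with $p$-integral coordinates. Reduction modulo $p$ gives a homomorphism $\pi \to H_p \rtimes \langle t \rangle$, where $H_p$ is a finite $p$-group.

Let $Z_p \subset H_p$ consist of the $t$-fixed elements in the reduction of $Z$. Let $V$ be the representation of $H_p$ induced from the character $u \mapsto \zeta^{\psi(u)}$ of $Z_p$. The automorphism $t$ acts on $V$, making it a unitary representation of $H_p \rtimes \langle t \rangle$ with finite image. By Lemma~\ref{lem:trace}, $z_i$ acts on $V$ as the scalar $\zeta^{n_i}$. We twist $V$ by the homomorphism $\pi \to \langle x \rangle$ sending $\mu$ to $x$.

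We first check that $H_*(W; V \otimes \C[x^{\pm1}])$ is torsion, following \cite[Lemma 4]{CG}. Let $M$ be the order of $t$ on $H_p$, and let $W_0$ be the finite cover of $W$ given by $\pi \to H_p \rtimes \Z/M$. The infinite cyclic cover of $W_0$ is a regular cover of $\widetilde{W}$ of $p$-power degree. By (S1), its $\F_p$-homology is finite. Since $W_0$ has the homotopy type of a finite complex, the rational homology of this cover is then finite-dimensional. As $V$ is trivial on $W_0$, the claim follows by transfer. By (S4), every signature jump of $M_J$ vanishes.

Next we compute the jump at a point $\omega$ which is not a root of unity. The complement of the $X_i$ in $M_J$ is a union along tori of torus knot exteriors, composing spaces, and the surgery solid torus. Each of these pieces, and each gluing torus, is aspherical and has a central element $g$ with non-zero image in $H_1(M_J)$. This element acts by a non-zero power of $x$ times a matrix of finite order. So $g-1$ is invertible on $V \otimes \cO_\omega$. A central element acts trivially on homology, and hence these pieces and tori are acyclic over $\cO_\omega$.

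The linking form of $M_J$ at $\omega$ is therefore the orthogonal sum of those of the $X_i$. In particular, the $X_i$ have torsion homology. On $X_i$, the coefficients split into rank-one systems $\mu_R \mapsto \nu x$, $\mu_\eta \mapsto \zeta^{n_i}$, where $\nu$ runs over the eigenvalues of $t$ on $V$. Let $m_\nu$ be their multiplicities, and put $D(\omega) = \sum_n c_n j(\omega,\zeta^n)$. This function has finite support, and we have shown that
\begin{equation}\label{eq:conv}
\sum_\nu m_\nu\, D(\omega\nu) = 0
\end{equation}
whenever $\omega$ is not a root of unity.

Write $M = p^e r$ with $p \nmid r$, and factor the action of $t$ into commuting parts of order dividing $p^e$ and $r$. Let $t'$ be the second part, and let $m'_\xi$ be the multiplicities of its eigenvalues on $V$. Fix $\omega$. For $\xi^r = 1$, put $\overline{D}(\xi) = \sum_{\nu \in \mu_{p^\infty}} D(\omega\xi\nu)$. Summing \eqref{eq:conv} over a coset of $\mu_{p^\infty}$ gives
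\[
\sum_{\xi'} m'_{\xi'}\, \overline{D}(\xi\xi') = 0 \qquad \text{for all } \xi.
\]
The Fourier coefficients of $m'$ are the traces of the powers of $t'$. If these are all non-zero, then $\overline{D} = 0$, and the lemma is the statement $\overline{D}(1) = 0$.

So let $\vartheta$ be a power of $t'$. The space $V$ is a sum of lines indexed by the cosets $gZ_p$, and $\vartheta$ permutes these lines. Suppose it fixes $gZ_p$, so that $\vartheta(g) = gu$ with $u \in Z_p$. Then $g = \vartheta^r(g) = gu^r$, and so $u = 1$. Thus $\vartheta$ acts as the identity on each line that it preserves. Its trace is the number of fixed cosets, which is positive.
\end{proof}

\subsection{Completion of proof}

We use the theorem of Ihara, Serre, and Tate on torsion points of curves \cite{Lang}. Given a non-zero Laurent polynomial in $u$ and $v$, there is a finite list of equations
\begin{equation}\label{eq:cosets}
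v^k u^l = \xi, \qquad (k,l) \in \Z^2 - \{0\}, \quad \xi \text{ a root of unity},
\end{equation}
such that all but finitely many of its zeros in roots of unity satisfy an equation on the list.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\tau(\theta) = t_* e^{i\kappa(\theta)}$ be the arc through a curved root, and fix $n_0 \in I$. Normalize $\Delta_L$ to be a polynomial not divisible by $t$. For $n \in I$, let $\mathcal{R}_n(u,v)$ be the resultant, with respect to $t$, of
\[
\Delta_L(t, u^{n_0}) \qquad \text{and} \qquad \Delta_L(vt, u^n).
\]
For generic $u$, it vanishes at $v \neq 0$ only when $v$ is a ratio of a root of $\Delta_L(t,u^n)$ and a root of $\Delta_L(t,u^{n_0})$. So $\mathcal{R}_n \neq 0$. Fix a list \eqref{eq:cosets} for $\prod_n \mathcal{R}_n$, and let $N$ be a positive common multiple of the non-zero exponents $k$ on the list. For a large prime $p$, put
\[
\theta_p = 2\pi N/p, \qquad \zeta = e^{i\theta_p}, \qquad \omega = \tau(n_0\theta_p).
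\]

For large $p$, the number $\omega$ is not a root of unity. Otherwise, we apply the same theorem to $\Delta_L$. It shows that a single equation $\tau(\theta)^k e^{il\theta} = \xi$ holds on a sequence of non-zero $\theta$ tending to zero. By analyticity it holds identically, and then $\kappa$ is linear.

By \eqref{eq:j}, the term with $(n,\nu) = (n_0,1)$ in Lemma~\ref{lem:jumps} is $\pm c_{n_0} \neq 0$. Some other term must also be non-zero. So there is a pair $(n,\nu) \neq (n_0,1)$ in $I \times \mu_{p^\infty}$ with
\begin{equation}\label{eq:other}
\Delta_L(\omega\nu, \zeta^n) = 0.
\end{equation}
Then $\mathcal{R}_n(\zeta,\nu) = 0$. Since $\zeta$ has large prime order, $\nu^k\zeta^l = \xi$ for an equation on our list. The left side has $p$-power order, so $\xi = 1$ when $p$ is large. Then $k \neq 0$, because $\zeta^l \neq 1$ for $0 < |l| < p$. As $p \nmid k$, the equation has exactly one solution $\nu \in \mu_{p^\infty}$. As $k$ divides $N$, that solution is
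\[
\nu = e^{-i(l/k)\theta_p}.
\]

In particular, $\omega\nu$ is close to $t_*$. By \eqref{eq:other} and the uniqueness of the nearby root, $\omega\nu = \tau(n\theta_p)$. The same triple $(n,k,l)$ occurs for infinitely many $p$. By analyticity,
\[
\kappa(n\theta) - \kappa(n_0\theta) = -(l/k)\,\theta
\]
for all small $\theta$. If $n = n_0$, then $l = 0$ and $\nu = 1$, which was excluded. If $n \neq n_0$, comparing Taylor coefficients shows that $\kappa$ is linear. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorems~\ref{thm:B} and \ref{thm:D}}\label{sec:5}

\subsection{Subgroups of finite rank}

\begin{lemma}\label{lem:torsion}
Suppose that $U^k$ annihilates the $U$-torsion of $\HSW^*(\Sigma_q(J),\s_0)$. Then
\[
|d_q(J)| \leq (4k+3)(q-1)\,g_4(J).
\]
\end{lemma}

\begin{proof}
Take $e$ and $\xi$ as in \eqref{eq:BH}. We claim that $d_q(J) \leq \deg\xi + 2ke$. Suppose not. We show by induction that $U^{ka}\xi \in \cF_a$ for $0 \leq a \leq e+1$.

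Assume this for some $a \leq e$. The class of $U^{ka}\xi$ lies in $E_\infty^{a,b}$, where
\[
b = \deg\xi + 2ka - a < d_q(J).
\]
Every element of $\HSW^b$ is $U$-torsion, so $U^k$ is zero on $\HSW^b$. By \eqref{eq:ss}, it is zero on $E_2^{a,b}$ and hence on $E_\infty^{a,b}$. Thus $U^{k(a+1)}\xi \in \cF_{a+1}$, completing the induction. Since $U$ is invertible on $\mathcal{M}$, we obtain $\iota(\xi) \in H^{\geq e+1}(\Z_q)\,\mathcal{M}$. This contradicts \eqref{eq:BH} and proves the claim.

As $\deg\xi \leq 5e/4$, it follows that $d_q(J) \leq (4k+3)(q-1)g_4(J)$. By duality the hypothesis also holds for $-J$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $J_1, \ldots, J_r$ be a maximal independent set in $\mathcal{G}$. Choose $k$ so that the hypothesis of Lemma~\ref{lem:torsion} holds for each $J_i$. By duality and the K\"unneth formula over $\F_q[U]$, the same $k$ works for every connected sum of copies of the $\pm J_i$. If $J \in \mathcal{G}$, then some multiple $mJ$ with $m \geq 1$ is concordant to such a sum. Hence
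\[
m\,|d_q(J)| \leq (4k+3)(q-1)\,g_4(mJ) \leq (4k+3)(q-1)\,m\,g_4(J). \qedhere
\]
\end{proof}

\subsection{Linking numbers}

Let $P$ have winding number $w \geq 2$, and fix a prime $q$ dividing $w$. Since $\Delta_R(1) = \pm1$, no primitive $q$th root of unity $\zeta$ is a root of $\Delta_R$. By \eqref{eq:torres}, each such $\zeta$ is a simple root of $\Delta_L(t,1)$. Write $\kappa_\zeta$ for the corresponding function $\kappa$.

The curve $\eta$ lifts to $q$ curves $\eta_0, \ldots, \eta_{q-1}$ in the rational homology sphere $Y = \Sigma_q(R)$. Let $m_j$ be their meridians, and let $\ell_j$ be the lifts of $\lambda_\eta$. The matrix $\Lambda_{ij} = \lk(\ell_i, \eta_j) \in \Q$ is symmetric and circulant. The preimage of a disk bounded by $\eta$ is a $2$-chain with boundary $\sum \eta_j$. Since $\lk(\lambda_\eta,\eta) = 0$, the rows of $\Lambda$ sum to zero. The remaining eigenvalues are as follows.

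\begin{lemma}\label{lem:slope}
For each primitive $q$th root of unity $\zeta$, we have $\sum_j \Lambda_{0j}\zeta^j = w\,\kappa_\zeta'(0)$.
\end{lemma}

\begin{proof}
Let $\chi_\theta$ be the character of $\pi_1(X)$ given by $\mu_R \mapsto \zeta e^{i\kappa_\zeta(\theta)}$ and $\mu_\eta \mapsto e^{i\theta}$. Since the root is simple, the matrix $\mathsf{A}$ of Section~\ref{sec:2.2} has corank one at $\chi_0$. A column of its adjugate gives an analytic family of non-zero vectors in the kernel of $\mathsf{A}$ at $\chi_\theta$. These define crossed homomorphisms $c_\theta \colon \pi_1(X) \to \C$, with
\[
c_\theta(gg') = c_\theta(g) + \chi_\theta(g)c_\theta(g') \qquad \text{and} \qquad c_\theta(\mu_R) = 0.
\]
The elements $\mu_\eta$ and $\lambda_\eta$ commute, and $\chi_\theta(\lambda_\eta) = e^{iw\kappa_\zeta(\theta)}$. Hence
\[
(e^{i\theta} - 1)\,c_\theta(\lambda_\eta) = (e^{iw\kappa_\zeta(\theta)} - 1)\,c_\theta(\mu_\eta).
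\]
Differentiating at zero gives $c_0(\lambda_\eta) = w\kappa_\zeta'(0)\,c_0(\mu_\eta)$.

On $\ker\chi_0$, the map $c_0$ is a non-zero homomorphism which kills $\mu_R^q$. It thus defines a non-zero functional on $H_1(Y - \bigcup\eta_j;\Q)$. This space has basis $m_0, \ldots, m_{q-1}$, and $c_0(m_j) = \zeta^j c_0(\mu_\eta)$. So $c_0(\mu_\eta) \neq 0$. Evaluating $c_0$ on $\ell_0 = \sum_j \Lambda_{0j}m_j$ gives the lemma.
\end{proof}

\begin{lemma}\label{lem:definite}
If $e^{2\pi i/q}$ is straight, then $\Lambda$ is semidefinite, with kernel spanned by $(1,\ldots,1)$.
\end{lemma}

\begin{proof}
Put $\zeta = e^{2\pi i/q}$, and write $\kappa_\zeta(\theta) = \kappa_0\theta$ and $\Delta_L = \sum a_{jk}t^js^k$. The identity $\Delta_L(\zeta e^{i\kappa_0\theta}, e^{i\theta}) = 0$ is equivalent to the equations
\[
\sum_{\kappa_0 j + k = r} a_{jk}\zeta^j = 0 \qquad \text{for all real } r.
\]
These have integer coefficients, so they also hold for every Galois conjugate $\zeta'$ of $\zeta$. Thus $\kappa_{\zeta'}(\theta) = \kappa_0\theta$ for all $\zeta'$. By Lemma~\ref{lem:slope}, $\Lambda$ acts as the scalar $w\kappa_0$ on the orthogonal complement of $(1,\ldots,1)$.

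If $\kappa_0 = 0$, the same equations say that $1 + t + \cdots + t^{q-1}$ divides $\Delta_L$ over $\Z$. Then $q$ divides every coefficient of $\Delta_L(1,s)$, contrary to \eqref{eq:torres}.
\end{proof}

\subsection{Construction of the cobordisms}\label{sec:5.3}

\begin{lemma}\label{lem:d}
Suppose that $\Lambda$ is negative semidefinite, with kernel spanned by $(1,\ldots,1)$. There is a constant $C$ such that, for every knot $K$,
\[
d_q(P(K)) \leq C \qquad \text{and} \qquad d_q(P(K)) \leq C - 2V_0(K) + 2(q-1)V_0(-K).
\]
\end{lemma}

\begin{proof}
The manifold $Y_K = \Sigma_q(P(K))$ is obtained from $Y$ by infecting along each $\eta_j$ by $K$, with $\mu_K = \ell_j$ and $\lambda_K = m_j$. Infection does not change homology, or the linking numbers of curves outside the copies of $E_K$. We attach a $2$-handle to $Y_K \times [0,1]$ along one essential curve on each of the $q$ gluing tori, using the framing given by the torus. Such a handle turns the torus into a separating sphere. The outgoing end is therefore the connected sum of the corresponding Dehn fillings of the pieces.

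In each cobordism below, $H^2(\,\cdot\,;\Q) \cong \Q^q$, with one coordinate for each handle. The structure $\s_0$ extends over the handles. Changing the extension changes $c_1$ by an arbitrary element of $2\Z^q$.

For the first inequality, attach the handles along the $\ell_j$. The intersection form is $\Lambda$. Each $E_K$ is filled to give $S^3$, so the outgoing end $Y_0$ is independent of $K$, and $b_1(Y_0) = 1$. Since $\sum \ell_j$ is null-homologous, the vector $(1,\ldots,1)$ is an integral homology class. It has square zero, so $c_1$ is even on it. We may thus choose $c_1$ to have its first $q-1$ coordinates in $[0,2)$ and coordinate sum zero. The restriction to $Y_0$ is then torsion, and the grading shift is bounded independently of $K$.

Every proper principal submatrix of $\Lambda$ is negative definite. So the first $q-1$ handles induce isomorphisms on $\HF^\infty$. The last handle raises $b_1$ from zero to one and induces an injection \cite[Propositions 9.3 and 9.4]{OS}. The top non-torsion class in $\HF^-(Y_K,\s_0)$ therefore has non-zero image in $\HF^-(Y_0)$. The gradings of $\HF^-(Y_0)$ in its finitely many torsion spin$^c$-structures are bounded above. This proves the first inequality.

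For the second inequality, attach the handles along the curves $m_j + N_j\ell_j$, where $N_0 = N > 0$ and $N_j = -1$ for $j \neq 0$. The $j$th curve has self-linking $N_j + N_j^2\Lambda_{jj}$. After rescaling the basis, the intersection form is
\[
\Lambda + \operatorname{diag}(1/N, -1, \ldots, -1).
\]
The matrix $\Lambda + \operatorname{diag}(0,-1,\ldots,-1)$ is negative definite, because $\Lambda_{00} < 0$. So we may fix $N$, independently of $K$, such that the cobordism is negative definite. Its outgoing end is
\[
Y_1 \mathbin{\#} S^3_N(K) \mathbin{\#} (q-1)\,S^3_{-1}(K),
\]
where $Y_1$ is a rational homology sphere independent of $K$.

Choose $c_1$ with all coordinates in $[0,2)$. By \cite[Section 9]{OS}, $d_q(P(K))$ is at most a constant plus a correction term of the outgoing end. By \cite{NiWu}, we have $d(S^3_{-1}(K)) = 2V_0(-K)$. The same source and the inequality $V_i \geq V_0 - i$ show that every correction term of $S^3_N(K)$ is at most $-2V_0(K)$ plus a constant depending on $N$. This proves the second inequality.
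\end{proof}

\subsection{Completion of proof}\label{sec:5.4}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Rank expansion along $K$ and along $-K$ are the same, so we consider positive torus knots. Assume $w \geq 2$, and let $q$ be a prime dividing $w$. Suppose that $e^{2\pi i/q}$ is curved. The polynomial $\Delta_R$ has finitely many roots, so Theorem~\ref{thm:C} applies to all but finitely many $T_{a,b}$. Independence in $\Ctop$ implies independence in $\cC$.

Now suppose that $e^{2\pi i/q}$ is straight. Let $\overline{P}$ be obtained from $P$ by reflecting the $S^1$ factor and reversing the string orientation. Then $\overline{P}(K) = -P(-K)$. The pattern $\overline{P}$ has winding number $w$ and linking matrix $-\Lambda$, and it is rank-expanding along the same knots as $P$. By Lemma~\ref{lem:definite}, we may therefore assume that Lemma~\ref{lem:d} applies to $P$.

Let $K$ be any nontrivial positive torus knot. For $n \geq 1$, put
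\[
J_n = P(nK) \mathbin{\#} P(-nK) = P(nK) \mathbin{\#} -\overline{P}(nK).
\]
The patterns $P$ and $\overline{P}$ are homologous, so they cobound a connected oriented surface in $S^1 \times D^2 \times [0,1]$. Placing this surface along $nK \times [0,1]$ bounds $g_4(J_n)$ independently of $n$.

On the other hand, $V_0(-nK) = 0$ and $V_0(nK) \geq \lfloor n/2 \rfloor$; see \cite[Section 5]{DHMS}. These are computed from staircase complexes and hold over any field. Apply the second inequality of Lemma~\ref{lem:d} to $nK$ and the first to $-nK$. This gives
\[
d_q(J_n) \leq 2C - 2\lfloor n/2 \rfloor.
\]
By Theorem~\ref{thm:D}, the $J_n$ lie in no subgroup of finite rank. They do lie in the subgroup generated by $\{P(nK)\}_{n \in \Z}$, which therefore has infinite rank.
\end{proof}

\section{Cables, braids, and Whitehead doubles}\label{sec:6}

Both cases in the proof of Theorem~\ref{thm:B} occur among closed braids. For a braid pattern, $\Delta_L(t,s) \doteq \det(1 - s\mathsf{B}(t))$, where $\mathsf{B}$ is the reduced Burau matrix.

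\begin{example}
The $(w,1)$-cable, with $w \geq 2$, has
\[
\Delta_L \doteq 1 + ts + \cdots + (ts)^{w-1}.
\]
Every root is straight, with $\kappa(\theta) = -\theta$. Thus cabling is rank-expanding on $\cC$ along every nontrivial torus knot. Our argument gives no conclusion about cabling on $\Ctop$.
\end{example}

\begin{example}\label{ex:braid}
Let $P$ be the closure of the $3$-braid $\sigma_1\sigma_2^{-1}$. Then $P(O)$ is the unknot and
\[
\Delta_L \doteq t + t^{-1} + s + s^{-1} - 1.
\]
The arc through $e^{2\pi i/3}$ is given by $2\cos(2\pi/3 + \kappa) = 1 - 2\cos\theta$. So $\kappa'(0) = 0$, but $\kappa$ is not identically zero. By Lemma~\ref{lem:slope}, the linking matrix $\Lambda$ in the threefold cover is zero. Nevertheless, Theorem~\ref{thm:C} shows that the knots $P(nT_{2,3})$, $n \geq 1$, are linearly independent in $\Ctop$.
\end{example}

\begin{example}
Theorem~\ref{thm:D} also gives a short proof of the rank expansion of Whitehead doubling found in \cite{DHMS}. The positive double $D(nT_{2,3})$, $n \geq 1$, has genus one, and its branched double cover is $S^3_{1/2}(2nT_{2,3})$. Hence $d_2(D(nT_{2,3})) = -2n$, and these knots generate a subgroup of infinite rank.
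\end{example}

\end{document}
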